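\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\vre}{\varepsilon}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vy}{\mathbf y}
\newcommand{\vq}{\mathbf q}
\newcommand{\vf}{\mathbf f}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[A short proof of quantitative nondivergence]{A short proof of quantitative nondivergence and of the inheritance of Diophantine exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
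We give a short proof of Kleinbock's sharpened nondivergence estimate on the space of lattices. Flags of subgroups are attached to separated nets, and one disjointness property replaces both the induction on flags and the Besicovitch covering theorem. The resulting constant is linear, instead of exponential, in the dimension.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Nondivergence estimates limit the time that a polynomial-like trajectory of lattices can spend near infinity. They go back to the work of Margulis \cite{Mr} and Dani \cite{Da} on unipotent flows. Kleinbock and Margulis \cite{KM} gave them their quantitative form, which has become a standard tool in metric Diophantine approximation; see \cite{BK} for a survey. The subject of this note is the proof of the sharpened version due to Kleinbock \cite{K2}.

To state it, write $\|\Gamma\|$ for the Euclidean covolume of a discrete subgroup $\Gamma\subset\R^k$ in its linear span $\Gamma_\R$, with $\|\{0\}\|=1$, and write $\rk(\Gamma)$ for its rank. Let $K_\vre$ be the set of lattices in $\R^k$ with no nonzero vector shorter than $\vre$. Lebesgue measure is denoted by $\lambda$, and $cB$ is the ball concentric with $B$ and of $c$ times its radius. The definition of $(C,\alpha)$-good functions is recalled in \S1.

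\begin{theorem}[{\cite[Theorem 0.2]{K2}}]\label{t:old}
Let $B$ be a ball in $\R^d$, let $C,\alpha,\rho>0$, and let $h:3^kB\to\SL_k(\R)$. Suppose that for every subgroup $\Gamma\subset\Z^k$ the function $\|h(\cdot)\Gamma\|$ is $(C,\alpha)$-good on $3^kB$, and that its supremum over $B$ is at least $\rho^{\rk(\Gamma)}$. Then for $0<\vre\le\rho$
\begin{equation}\label{e:intro}
\lambda\big(\{x\in B\mid h(x)\Z^k\notin K_\vre\}\big)\le \mathrm{const}(d,k)\,C\,(\vre/\rho)^\alpha\lambda(B).
\end{equation}
\end{theorem}

This is a special case of the main theorem of that paper, \cite[Theorem 2.2]{K2}, which treats a $D$-Federer measure on an $N$-Besicovitch metric space and has the constant $kC(ND^2)^k$. Its proof, like those in \cite{KM,KT}, is an induction on the length of a partially ordered set. At each of $k$ stages one assigns a stopping radius to every point, extracts a Besicovitch subcover, enlarges the selected balls, and restarts inside each of them with a smaller poset. This accounts for the dilation $3^k$ and for the exponential constant. A different proof, based on Harder--Narasimhan filtrations and Grayson polygons, was found by de Saxc\'e \cite{dS}.

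We give an argument which needs no induction on the poset, no stopping radii, no covering theorem and no reduction theory. It also proves more. In Theorem \ref{t:main} the metric space is arbitrary, the hypotheses are imposed only on $3B$, and the constant is $kCD^4$. For Lebesgue measure this reads as follows.

\begin{theorem}\label{t:new}
Theorem \ref{t:old} holds with $3B$ in place of $3^kB$ and with $\mathrm{const}(d,k)=81^d\,k$.
\end{theorem}

The idea is as follows. At each scale $3^{-n}$ we cover $B$ by balls with separated centers, and we label every ball by a maximal flag of subgroups whose covolumes are small near it. The labels obey one rule:
\begin{quote}
\emph{a ball looks at the balls of the preceding scale which meet it, takes over the longest of their flags, and extends it.}
\end{quote}
Consequently, as one zooms in on a point, the lengths of the flags can only grow. They never exceed $k$, so the balls at which growth occurs, once halved, overlap at most $k$ times. It remains to apply the definition of a good function once to each added subgroup, and to sum.

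Several ingredients are borrowed. The use of maximal flags to exclude short vectors (Step 4 in \S2) comes from \cite{Mr,KM}. Nets at all scales, linked by a parent relation, are familiar from Christ's construction of dyadic cubes \cite{Ch}, although we do not need the cubes. The closest precedent known to us for our labelled balls is the notion of a permissible ball, used by Das, Fishman, Simmons and Urba\'nski \cite[\S4]{DFSU} in their treatment of quasi-decaying measures. A variant of the estimate on nilpotent groups, which need not be Besicovitch, appears in \cite{Ka}. We have not found in the literature the rule of the longest flag, or the packing inequality \eqref{e:pack} to which it leads.

\medskip

We also include a short derivation of the principal application in \cite{K2}. The \emph{Diophantine exponent} $\omega(\vy)$ of a row vector $\vy\in\R^n$ is the supremum of those $v>0$ for which $|p+\vy\vq|<\|\vq\|^{-v}$ holds for infinitely many $\vq\in\Z^n$, with suitable $p\in\Z$. A smooth map into an affine subspace $\cL\subset\R^n$ is \emph{nondegenerate in $\cL$} at a point if its partial derivatives of positive order at that point span the linear part of $\cL$. A submanifold is nondegenerate in $\cL$ if its parametrizations are so at almost every point.

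\begin{theorem}[{\cite[Theorem 0.3]{K2}}]\label{t:mfd}
If $\cM\subset\cL$ is nondegenerate in $\cL$, then $\omega(\vy)=\inf_{\cL}\omega$ for almost every $\vy\in\cM$. In particular this holds for $\cM=\cL$.
\end{theorem}

Definitions are collected in \S1, and the whole proof of the nondivergence estimate is in \S2. In \S3 we deduce a general form of Theorem \ref{t:mfd}, and \S4 discusses the hypotheses. We do not revisit the explicit formulas for exponents obtained in \cite[\S5]{K2}.

\section{Preliminaries (Federer, good, nonplanar)\\ and the Diophantine statement}

Throughout, $X$ is a metric space and $\mu$ is a nonzero Radon measure on $X$, that is, a locally finite Borel measure which is inner regular with respect to compact sets. In particular the complement of $\supp\mu$ is null. Balls are open and come with a specified center and radius. We put $\|f\|_{\mu,B}=\sup_{B\cap\supp\mu}|f|$.

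Let $U\subset X$ be open and $D\ge1$. The measure $\mu$ is \emph{$D$-Federer on $U$} if
\begin{equation}\label{e:fed}
\mu(3\beta)\le D\mu(\beta)
\end{equation}
for all balls $\beta$ centered in $\supp\mu$ with $3\beta\subset U$. For example, $\lambda$ is $3^d$-Federer on $\R^d$. A function $f$ is \emph{$(C,\alpha)$-good on $U$} with respect to $\mu$ if
\begin{equation}\label{e:good}
\mu\big(\{x\in \beta\mid |f(x)|<\vre\}\big)\le C\big(\vre/\|f\|_{\mu,\beta}\big)^\alpha\mu(\beta)
\end{equation}
for all $\vre>0$ and all balls $\beta\subset U$ centered in $\supp\mu$. Multiplying $f$ by a nonzero constant does not affect this property.

A subgroup $\Gamma\subset\Z^k$ is \emph{primitive} if $\Gamma=\Gamma_\R\cap\Z^k$. Let $\fP_k$ be the set of nonzero primitive subgroups, ordered by inclusion. A \emph{flag} is a linearly ordered subset, possibly empty. The members of a flag in $\fP_k$ have distinct ranks, so there are at most $k$ of them.

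We need only one fact about covolumes in \S2. Let $\Gamma\in\fP_k\cup\{\{0\}\}$, let $\vv\in\Z^k\ssm\Gamma$, and put $\Delta=(\Gamma_\R+\R\vv)\cap\Z^k$. Then $\Delta\in\fP_k$ contains $\Gamma\oplus\Z\vv$ with finite index, and therefore
\begin{equation}\label{e:sub}
\|g\Delta\|\le\|g\Gamma\|\cdot\|g\vv\|\qquad\text{for all }g\in\GL_k(\R).
\end{equation}

The remaining definitions, taken from \cite{K2}, are used only in \S3. Let $\vf$ map $X$ into an affine subspace $\cL\subset\R^n$.
\begin{itemize}
\item $\mu$ is \emph{Federer} if almost every point has a neighborhood on which $\mu$ is $D$-Federer for some $D$.
\item $(\vf,\mu)$ is \emph{good} if almost every point has a neighborhood on which all affine functions of $\vf$ are $(C,\alpha)$-good, with common constants $C,\alpha$.
\item $(\vf,\mu)$ is \emph{nonplanar in $\cL$} if $\cL$ is the affine span of $\vf(B\cap\supp\mu)$ for every ball $B$ of positive measure.
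\end{itemize}

\begin{theorem}\label{t:dioph}
Let $\mu$ be Federer, and let $\vf:X\to\cL$ be a continuous map such that $(\vf,\mu)$ is good and nonplanar in $\cL$. Then $\omega\big(\vf(x)\big)=\inf_\cL\omega$ for $\mu$-almost every $x$.
\end{theorem}

A smooth map which is nondegenerate in $\cL$ almost everywhere is clearly nonplanar in $\cL$ with respect to $\lambda$. It is also good, by \cite[Proposition 3.4]{KM} applied in affine coordinates on $\cL$ (see \cite{K1}). Hence Theorem \ref{t:dioph} implies Theorem \ref{t:mfd}. It also shows that the essential supremum of $\omega\circ\vf$, the infimum of $\omega\circ\vf$ on $\supp\mu$, and the essential supremum of $\omega$ on $\cL$ all equal $\inf_\cL\omega$. This is \cite[Theorem 1.3]{K2}, now without the Besicovitch assumption.

\section{Flags on nets and quantitative nondivergence}

\begin{theorem}\label{t:main}
Let $B=B(x_0,r)\subset X$ be a ball centered in $\supp\mu$, let $\mu$ be $D$-Federer on $3B$, and let $h:3B\to\GL_k(\R)$ be continuous. Suppose that $C,\alpha,\rho>0$ are such that for every $\Gamma\in\fP_k$
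\begin{itemize}
\item[{\rm[2.1-i]}] $\|h(\cdot)\Gamma\|$ is $(C,\alpha)$-good on $3B$ with respect to $\mu$;
\item[{\rm[2.1-ii]}] $\|h(\cdot)\Gamma\|_{\mu,B}\ge\rho^{\rk(\Gamma)}$.
\end{itemize}
Then for $0<\vre\le\rho$
\[
\mu\big(\{x\in B\mid h(x)\Z^k\notin K_\vre\}\big)\le kCD^4(\vre/\rho)^\alpha\mu(B).
\]
\end{theorem}

This contains \cite[Theorem 2.2]{K2}, including its constant. Indeed, $D^4\le(ND^2)^k$ for $k\ge2$, while for $k=1$ the estimate holds with the constant $C$ by \eqref{e:good} alone. The continuity of $h$ and the condition $x_0\in\supp\mu$ are not displayed in the statement in \cite{K2}, but both are used in its proof. We show in \S4 that the first can be dropped and the second cannot.

\begin{proof}
Replacing $h$ by $\rho^{-1}h$ and $\vre$ by $\vre/\rho$, we may assume that $\rho=1$. We may also assume that $\mu(B)<\infty$. Put
\[
S=B\cap\supp\mu,\qquad f_\Gamma(x)=\|h(x)\Gamma\|,\qquad r_n=3^{-n}r.
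\]

\smallskip\noindent\emph{Step 1. The flags.}
Let $\cB_0=\{B\}$. For $n\ge1$ choose a maximal subset of $S$ with mutual distances at least $r_n$, and let $\cB_n$ consist of the balls of radius $r_n$ centered at its points. The balls $\beta\in\cB_n$ cover $S$. Their halves $\frac12\beta$ are disjoint subsets of $2B$ of positive measure, so $\cB_n$ is at most countable.

Call $\Gamma\in\fP_k$ \emph{small for $\beta$} if $\sup_{S\cap2\beta}f_\Gamma<1$. We attach to each $\beta$ a flag $\fF(\beta)$ which is maximal, under inclusion, among the flags of subgroups small for $\beta$.

By [2.1-ii] nothing is small for $B$, and we put $\fF(B)=\varnothing$. Now let $\beta=B(z,r_n)\in\cB_n$ with $n\ge1$. Among the balls of $\cB_{n-1}$ which meet $\beta$, choose one whose flag has the most elements. Call it the \emph{parent} $\hat\beta$ of $\beta$. The centers of $\beta$ and $\hat\beta$ are at distance less than $4r_n$, and $2\hat\beta$ has radius $6r_n$. Hence
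\begin{equation}\label{e:nest}
2\beta\subset2\hat\beta\subset10\beta.
\end{equation}
Thus the members of $\fF(\hat\beta)$ are small for $\beta$, and we let $\fF(\beta)$ be any maximal flag of subgroups small for $\beta$ which contains $\fF(\hat\beta)$. The members of $\fF(\beta)\ssm\fF(\hat\beta)$ are called \emph{new at $\beta$}.

\smallskip\noindent\emph{Step 2. The exceptional set.}
For $\beta$ as above put $\beta^*=B\big(z,\min(10r_n,2r)\big)$. By \eqref{e:nest}, and since $z\in S\subset B$, we have $S\cap2\hat\beta\subset\beta^*\subset3B$. As $10<27/2$, three applications of \eqref{e:fed} give $\mu(\beta^*)\le D^3\mu(\frac12\beta)$.

A subgroup $\Gamma$ which is new at $\beta$ is not small for $\hat\beta$, since otherwise it could be added to the maximal flag $\fF(\hat\beta)$. So $\|f_\Gamma\|_{\mu,\beta^*}\ge1$, and [2.1-i] yields
\begin{equation}\label{e:one}
\mu\big(\{x\in\beta^*\mid f_\Gamma(x)<\vre\}\big)\le CD^3\vre^\alpha\mu(\tfrac12\beta).
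\end{equation}
Let $E$ be the union of the sets in \eqref{e:one}, over all $\beta$ and all $\Gamma$ new at $\beta$. Each member of $\fF(\beta)$ is new at a ball $\gamma$ which is $\beta$ or one of its ancestors, and $S\cap\beta\subset\gamma^*$ by \eqref{e:nest}. Therefore
\begin{equation}\label{e:off}
f_\Gamma(x)\ge\vre\qquad\text{whenever }x\in(S\cap\beta)\ssm E\text{ and }\Gamma\in\fF(\beta).
\end{equation}

\smallskip\noindent\emph{Step 3. Packing.}
Fix $j\in\{1,\dots,k\}$. We claim that the balls $\beta$ with
\begin{equation}\label{e:j}
\#\fF(\hat\beta)<j\le\#\fF(\beta)
\end{equation}
have pairwise disjoint halves. This is clear for balls of the same scale. Suppose that $\beta\in\cB_n$ and $\gamma\in\cB_m$, where $n<m$, have intersecting halves. Then the center $z$ of $\gamma$ lies in $\beta$. Since $z\in S$, there are balls
\[
\beta=\beta_n,\ \beta_{n+1},\ \dots,\ \beta_m=\gamma,\qquad z\in\beta_i\in\cB_i.
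\]
Each $\beta_i$ meets $\beta_{i+1}$, so it was a candidate for the parent of $\beta_{i+1}$. By the choice of parents,
\[
\#\fF(\beta_i)\le\#\fF(\hat\beta_{i+1})\le\#\fF(\beta_{i+1})\qquad(n\le i<m).
\]
Hence $\#\fF(\beta)\le\#\fF(\hat\gamma)$, so $\beta$ and $\gamma$ cannot both satisfy \eqref{e:j}. This proves the claim.

The number of subgroups new at $\beta$ equals the number of $j$ satisfying \eqref{e:j}. Summing over $j$, we get
\begin{equation}\label{e:pack}
\sum_\beta\ \sum_{\Gamma\text{ new at }\beta}\mu(\tfrac12\beta)\le k\mu(2B)\le kD\mu(B).
\end{equation}
Together with \eqref{e:one}, this gives $\mu(E)\le kCD^4\vre^\alpha\mu(B)$.

\smallskip\noindent\emph{Step 4. Short vectors occur only on $E$.}
Suppose that $x\in S$ and $\|h(x)\vv\|<\vre$ for some nonzero $\vv\in\Z^k$. By continuity, if $n$ is large and $x\in\beta\in\cB_n$, then $\sup_{2\beta}\|h(\cdot)\vv\|<\vre$. Let $\Gamma$ be the largest member of $\fF(\beta)\cup\{\{0\}\}$ not containing $\vv$, and put $\Delta=(\Gamma_\R+\R\vv)\cap\Z^k$.

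The members of $\fF(\beta)$ which do not contain $\vv$ lie in $\Gamma\subset\Delta$. The others contain both $\Gamma$ and $\vv$, and being primitive they contain $\Delta$. So $\fF(\beta)\cup\{\Delta\}$ is a flag. Moreover $f_\Gamma\le1$ on $S\cap2\beta$, and \eqref{e:sub} gives
\[
\sup_{S\cap2\beta}f_\Delta<\vre\le1.
\]
Thus $\Delta$ is small for $\beta$, and $\Delta\in\fF(\beta)$ by maximality. Since $f_\Delta(x)<\vre$, it follows from \eqref{e:off} that $x\in E$.
\end{proof}

Steps 1--3 use nothing about $\fP_k$ except that its flags have at most $k$ elements. They therefore also prove the abstract statement on weighted posets from which \cite{K2} derives its estimate. We record it because it is useful in other settings, but it is not needed below.

\begin{theorem}\label{t:poset}
Let $B$, $\mu$ and $D$ be as in Theorem \ref{t:main}, and let $\fP$ be a poset whose flags have at most $k$ elements. For each $s\in\fP$ let $\psi_s$ be a continuous $(C,\alpha)$-good function on $3B$, and let $0<\eta(s)\le\|\psi_s\|_{\mu,B}$. Assume that at each $x\in B\cap\supp\mu$ only finitely many $s$ satisfy $|\psi_s(x)|<\eta(s)$. Then for any $\vre>0$, and for all $x\in B$ outside a set of measure at most $kCD^4\vre^\alpha\mu(B)$, there is a flag $\fF\subset\fP$ such that
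\begin{itemize}
\item[{\rm[2.2-i]}] $\vre\eta(s)\le|\psi_s(x)|<\eta(s)$ for all $s\in\fF$;
\item[{\rm[2.2-ii]}] $|\psi_s(x)|\ge\eta(s)$ for all $s\notin\fF$ comparable with every member of $\fF$.
\end{itemize}
\end{theorem}

\begin{proof}
Run Steps 1--3 with $f_s=|\psi_s|/\eta(s)$, and take $x\in S\ssm E$. If $n$ is large and $x\in\beta\in\cB_n$, then by finiteness and continuity the elements small for $\beta$ are exactly those with $f_s(x)<1$. Take $\fF=\fF(\beta)$. Then [2.2-i] follows from smallness and \eqref{e:off}, and [2.2-ii] follows from maximality.
\end{proof}

For $k\ge2$ this contains \cite[Theorem 2.1]{K2}. For posets of length one it has $D^4$ where that theorem has $ND^2$.

\section{An application to Diophantine exponents}

Following \cite{K3}, we verify [2.1-ii] by comparison with a single point of $\cL$. This avoids all computations in coordinates on exterior powers.

\begin{proof}[Proof of Theorem \ref{t:dioph}]
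Only the upper bound for $\omega\circ\vf$ needs proof. It suffices to show that if $\vy_0\in\cL$ and $\omega(\vy_0)<v<\infty$, then $\omega\circ\vf\le v$ almost everywhere. By inner regularity we may work on one ball $B$, centered in $\supp\mu$, such that on $3B$ the measure is $D$-Federer and all affine functions of $\vf$ are $(C,\alpha)$-good. We may take $\mu(B)<\infty$.

For $Q\ge1$ and $\vy\in\R^n$ define $g_Q(\vy)\in\GL_{n+1}(\R)$ by
\[
g_Q(\vy)(p,\vq)=\big(Q^v(p+\vy\vq),\ \vq/Q\big).
\]
Let $\Gamma\in\fP_{n+1}$, and let $\vw$ be the exterior product of a basis of $\Gamma$, so that $\|g_Q(\vy)\Gamma\|=\|g_Q(\vy)\vw\|$. Since $\vy$ enters only the first row of $g_Q(\vy)$, the map $\vy\mapsto g_Q(\vy)\vw$ is affine. We apply Theorem \ref{t:main} to $h=g_Q\circ\vf$.

To check [2.1-i], take a ball $\beta\subset3B$ centered in $\supp\mu$ and a point $x'\in\beta\cap\supp\mu$. The component of $h(\cdot)\vw$ in the direction of $h(x')\vw$ is an affine function of $\vf$. Its absolute value is at most $\|h(\cdot)\vw\|$, with equality at $x'$. Apply \eqref{e:good} to this component and take the supremum of $\|h(x')\vw\|$ over $x'$. This gives \eqref{e:good} for $\|h(\cdot)\vw\|$.

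To check [2.1-ii], note that $\omega(\vy_0)<v$ provides $c\in(0,1]$ with $|p+\vy_0\vq|\ge c\|\vq\|^{-v}$ for all $p\in\Z$ and all nonzero $\vq\in\Z^n$. Considering separately the cases $\vq=0$, $0<\|\vq\|<Q$ and $\|\vq\|\ge Q$, we see that $g_Q(\vy_0)\Z^{n+1}\in K_c$ for every $Q$. By Minkowski's theorem, a lattice of rank $j$ and covolume $V$ has a nonzero vector of length at most $\sqrt j\,V^{1/j}$. Hence
\[
\|g_Q(\vy_0)\vw\|\ge\big(c/\sqrt{n+1}\,\big)^{\rk(\Gamma)}.
\]
By nonplanarity, $\vy_0=\sum a_i\vf(x_i)$ for finitely many $x_i\in B\cap\supp\mu$ and real numbers $a_i$ with $\sum a_i=1$. With $M=\sum|a_i|\ge1$ we get $\|g_Q(\vy_0)\vw\|\le M\|h(\cdot)\vw\|_{\mu,B}$. So [2.1-ii] holds with $\rho=c/(M\sqrt{n+1})$, which does not depend on $Q$.

Fix $\delta\in(0,1)$, and let $Q$ run through the powers of $2$. By Theorem \ref{t:main} and the Borel--Cantelli lemma, for almost every $x\in B$ we have
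\[
g_Q\big(\vf(x)\big)\Z^{n+1}\in K_{Q^{-\delta}}\qquad\text{for all large }Q.
\]
Take such an $x$ and a vector $\vq\in\Z^n$ of large norm, and choose $Q$ with $2\|\vq\|\le Q^{1-\delta}<4\|\vq\|$. Then $\|\vq/Q\|\le\frac12Q^{-\delta}$, so for every $p\in\Z$
\[
|p+\vf(x)\vq|\ge\tfrac12Q^{-v-\delta}\ge\tfrac12\big(4\|\vq\|\big)^{-(v+\delta)/(1-\delta)}.
\]
Thus $\omega\big(\vf(x)\big)\le(v+\delta)/(1-\delta)$, and we let $\delta\to0$ along a sequence.
\end{proof}

\section{Generalizations and an open question}

\subsection{}
In Theorem \ref{t:main} it is enough that the functions $f_\Gamma$ be measurable. Hence Theorem \ref{t:new} holds as stated, with no continuity assumption.

Only Step 4 has to change. We may assume that $CD^2\vre^\alpha<1$, since otherwise there is nothing to prove. Fix a nonzero $\vv\in\Z^k$ and a compact subset $A$ of $\{x\in S\ssm E\mid\|h(x)\vv\|<\vre\}$. It suffices to show that $\mu(A)=0$.

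For each $\beta\in\cB_n$ which meets $A$, define $\Delta$ from $\fF(\beta)$ and $\vv$ as in Step 4. By \eqref{e:sub} we have $f_\Delta<\vre$ on $A\cap\beta$, so $\Delta\notin\fF(\beta)$ by \eqref{e:off}. By maximality, $\Delta$ is not small for $\beta$. Therefore
\[
\mu(A\cap\beta)\le C\vre^\alpha\mu(2\beta)\le CD^2\vre^\alpha\mu(\tfrac12\beta).
\]
These halves are disjoint and lie in the $2r_n$-neighborhood of $A$. Summing over $\beta$ and letting $n\to\infty$, we get $\mu(A)\le CD^2\vre^\alpha\mu(A)$. So $\mu(A)=0$.

\subsection{}
The condition that $B$ be centered in $\supp\mu$ cannot be omitted, even for $k=1$. For small $\delta>0$ let $\mu$ be Lebesgue measure on $\{x\in\R\mid|x|\ge1-\delta\}$, and take $B=(-1,1)$ and $h(x)=\max(|x+1|,\delta)$. Then $\mu$ is $6$-Federer, $h$ is $(C,1)$-good with an absolute constant $C$, and $\|h\|_{\mu,B}\ge1$. However, $h<2\delta$ on a subset of $B$ of measure $\frac12\mu(B)$.

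\subsection{}
For fixed $C$, $\alpha$ and $D$, the dimension enters Theorem \ref{t:main} only through the $k$ disjoint families of Step 3. We do not know whether the factor $k$ can be removed altogether.

\end{document}
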